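\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Perm}{\mathsf{PermCat}^{\mathsf{su}}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Dgm}{\mathsf{Dgm}(\C)}
\newcommand{\Dgms}{\mathsf{Dgm}^{\mathsf{st}}(\C)}
\newcommand{\Alg}{\mathsf{Alg}(N\Theta)}
\newcommand{\Neg}{\mathsf{Pair}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\op}{\mathrm{op}}
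\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}

\title{Inverse $K$-Theory for Enriched Mackey Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Elmendorf--Mandell $K$-theory is an equivalence of homotopy theories from Mackey functors in permutative categories to connective spectral Mackey functors, over any fixed base that has no additive negatives. The hypothesis cannot be dropped: module categories over $\mathbb{N}$ model all connective chain complexes, while those over $\mathbb{Z}$ give only complexes in degrees $0$ and $1$. For bases enriched in groupoids, under a cancellation condition, it is both necessary and sufficient. As an application, the categorical Mackey functors of Bohmann and Osorno model the homotopy theory of connective genuine $G$-spectra.
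\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The $K$-theory of Elmendorf and Mandell \cite{EM06} is a multifunctor
\[
K\colon \Perm \to \Sp^\Sigma
\]
from small permutative categories to symmetric spectra. Its underlying functor is equivalent to that of Segal \cite{Seg74}, for which the inverse problem was solved by Thomason and Mandell.

\begin{theorem}[{\cite{Tho95,Man10}; see also \cite{JYheq}}]
The functor $K$ is an equivalence of homotopy theories from small permutative categories to connective spectra.
\end{theorem}

One purpose of multifunctoriality is to produce modules. If $\C$ is a ring category, or more generally a category enriched in $\Perm$, then $K\C$ is a spectral category and $K$ takes $\C$-modules to $K\C$-modules. Bohmann and Osorno \cite{BO15} construct genuine equivariant spectra in this way, with $\C$ the Burnside category. Johnson and Yau \cite{JYmackey} develop the general theory, in which left and right $\C$-modules are called \emph{diagrams} and \emph{Mackey functors}. The inverse problem in this setting asks whether, for a fixed $\C$, these account for all connective $K\C$-modules, together with their maps and higher homotopies.

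Mandell's inverse $K$-theory functor, from $\Gamma$-categories to permutative categories, is a non-symmetric multifunctor \cite{JYinv}. A similar result is in \cite{Elm}, where it is presented as a first step toward inverting the Bohmann--Osorno construction. These results do not settle the problem. The other steps of the inverse, from spectra to $\Gamma$-simplicial sets and from there to $\Gamma$-categories, are not multifunctors \cite[Section~1]{JYheq}.

In this paper we show that the answer depends on the additive structure of $\C$. We use the following notation, which is explained in Section~\ref{sec:background}.
\begin{itemize}
\item $\C$ is a small $\Perm$-enriched category, and $\Dgm$ is the category of $\C$-diagrams. Mackey functors on $\C$ are $\C^\op$-diagrams.
\item $\cD(K\C)_{\ge 0}$ is the $\infty$-category of connective $K\C$-modules.
\end{itemize}

\begin{definition}\label{def:noneg}
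We say that $\C$ \emph{has no negatives} if, whenever $\varepsilon\colon r\oplus r'\to 0$ is a morphism in a hom category $\C(x,y)$, we have $r=r'=0$ and $\varepsilon=1_0$.
\end{definition}

This condition is the same for $\C$ and $\C^\op$. It allows zero divisors, and it allows morphisms out of $0$. It holds for the Burnside category and for the ring category of finitely generated free modules and isomorphisms over a commutative ring. Our main result is the following.

\begin{theorem}\label{thm:main}
If $\C$ has no negatives, then $K$ induces an equivalence of $\infty$-categories
\[
\Dgm[\text{\textup{stable equivalences}}^{-1}] \xrightarrow{\ \simeq\ } \cD(K\C)_{\ge 0}.
\]
\end{theorem}

Our second result shows that negatives are a real obstruction. A \emph{cancelling pair} (Definition~\ref{def:pair}) is a morphism $r\oplus\bar r\to 0$ that satisfies two exchange identities. In a discrete ring, $r$ and $-r$ form such a pair.

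\begin{theorem}\label{thm:obstruction}
Let $\C$ be arbitrary, and let $M$ be a $\C$-diagram.
\begin{enumerate}
\item If $r\in\C(x,y)$ belongs to a cancelling pair, then $[r]\in\pi_0K\C(x,y)$ acts as zero on $\pi_nKM_x$ for $n\ge 2$.
\item If $z$ is an endomorphism of $0\in\C(x,y)$, then $[z]\in\pi_1K\C(x,y)$ acts as zero on $\pi_nKM_x$ for $n\ge 1$.
\end{enumerate}
If such a class $[r]$ or $[z]$ is nonzero, then the module $\Sigma^2K\C(x,-)$ is not equivalent to the $K$-theory of any diagram.
\end{theorem}

Together the two theorems give an exact criterion for groupoids.

\begin{corollary}\label{cor:iff}
Suppose each $\C(x,y)$ is a groupoid in which no other object is isomorphic to $0$. Suppose also that $\Aut(0)$ injects into $\pi_1K\C(x,y)$, and that the group of isomorphism classes of $\oplus$-invertible objects injects into $\pi_0K\C(x,y)$. Then the following are equivalent.
\begin{enumerate}
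\item $\C$ has no negatives.
\item The functor in Theorem~\ref{thm:main} is an equivalence.
\item Every connective $K\C$-module is equivalent to the $K$-theory of a diagram.
\end{enumerate}
\end{corollary}

We add two comments on the scope of these results.
\begin{enumerate}
\item The homotopy theory of diagrams is not a homotopy invariant of $\C$. The map $\mathbb{N}\to\mathbb{Z}$ of discrete ring categories is an equivalence on $K$-theory, but the two have different module theories (Corollary~\ref{cor:rigs}). On the other hand, every $\C$ is weakly equivalent to a base that has no negatives (Proposition~\ref{prop:replace}).
\item Outside the setting of Corollary~\ref{cor:iff}, there are bases that have negatives but for which the classes in Theorem~\ref{thm:obstruction} vanish. We do not give a criterion for these.
\end{enumerate}

\subsection*{Outline}
Section~\ref{sec:background} collects definitions and known results. The proof of Theorem~\ref{thm:main} takes three sections.
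\begin{itemize}
\item Section~\ref{sec:hocolim} constructs homotopy colimits of $\C$-diagrams. The difficulty is that $0\in\C(x,y)$ must act as zero strictly, even when it is a composite of nonzero objects. We handle this by labelling objects with ideals that annihilate them.
\item Section~\ref{sec:inverse} uses these homotopy colimits to pass from simplicial algebras back to diagrams.
\item Section~\ref{sec:comparison} computes free diagrams and makes the comparison with spectra.
\end{itemize}
Section~\ref{sec:obstruction} proves Theorem~\ref{thm:obstruction} and Corollary~\ref{cor:iff}. Section~\ref{sec:applications} gives the applications.

\subsection*{Related Work}
Johnson and Yau \cite{JYmackey} construct the functor in Theorem~\ref{thm:main}, and they prove equivalences between Mackey functors in permutative categories and in pointed multicategories. For the Burnside category, Calle, Chan, and P\'eroux \cite{CCP} prove that every connective $G$-spectrum arises from a categorical Mackey functor. Lenz \cite{Len} models connective $G$-spectra by symmetric monoidal categories with $G$-action. Theorem~\ref{thm:main} treats a general base and identifies the whole homotopy theory.

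Without the ideals, the construction in Section~\ref{sec:hocolim} is a unital form of Thomason's homotopy colimit \cite{Tho82}. Homotopy colimits are used to rectify algebras over operads in \cite{FSV16}. The use of comma objects to replace lax morphisms by strict spans is standard in two-dimensional algebra \cite{BKP89}. The comparison in Section~\ref{sec:comparison} is a monadicity argument; Ramzi \cite{Ram} has recently reproved Thomason's theorem by monadic descent. Theorem~\ref{thm:obstruction} is in the spirit of Thomason's warning about natural additive inverses in \cite{Tho80}.

\section{General Background}\label{sec:background}

\subsection*{Multimorphisms}
We write $\oplus$, $0$, and $\xi$ for the product, unit, and symmetry of a permutative category. The operations in the multicategory $\Perm$ are the multilinear functors of \cite{EM06}; see \cite[Section~3]{JYinv} for the axioms. Two features matter here. The linearity constraints of a bilinear functor,
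\[
tm\oplus t'm\to(t\oplus t')m \qquad\text{and}\qquad tm\oplus tm'\to t(m\oplus m'),
\]
need not be invertible. The functor is strictly zero, on objects and morphisms, when either variable is $0$.

\begin{definition}
Let $I$ be a finite set. A \emph{multimorphism} $\alpha\colon\ang{a_i}_{i\in I}\to a$ in a permutative category is a morphism $\bigoplus_i a_i\to a$. Different orderings of $I$ are identified by the symmetry, and inputs equal to $0$ may be inserted or deleted. Composites are written $\alpha\circ\ang{\alpha_i}$. We call $\alpha$ \emph{trivial} if its inputs and target are all $0$ and it is the morphism $1_0$.
\end{definition}

Thus $\C$ has no negatives if and only if every multimorphism with target $0$ in each $\C(x,y)$ is trivial.

A strictly unital symmetric monoidal functor is the same as a map on objects and multimorphisms that preserves $0$, identities, composition, reindexing, and insertion of zeros. A bilinear functor $(t,m)\mapsto tm$ assigns to $\beta\colon\ang{t_k}\to t$ and $\alpha\colon\ang{m_i}\to m$ a \emph{product}
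\[
\beta\alpha\colon \bigoplus_{k,i}t_km_i\longrightarrow\Big(\bigoplus_k t_k\Big)\Big(\bigoplus_i m_i\Big)\longrightarrow tm,
\]
where the first arrow is built from the linearity constraints. We abbreviate $1_t\alpha$ to $t\alpha$, and $\beta 1_m$ to $\beta m$. The following restates the embedding of $\Perm$ in pointed multicategories \cite{EM09}; see also \cite[Section~3]{JYinv}.

\begin{lemma}\label{lem:product}
A bilinear functor is equivalent to a product on objects and multimorphisms with the following properties.
\begin{description}
\item[Unity] It preserves identities, reindexing, and insertion of zeros.
\item[Zero] If $\beta$ or $\alpha$ is trivial, then $\beta\alpha$ is trivial.
\item[Interchange] $(\beta\circ\ang{\beta_k})(\alpha\circ\ang{\alpha_i})=(\beta\alpha)\circ\ang{\beta_k\alpha_i}$.
\end{description}
Composites of multilinear functors are equal if and only if they agree on objects and multimorphisms.
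\end{lemma}

The functor is recovered from the unary multimorphisms. Its constraints are recovered from the multimorphisms $\ang{a,a'}\to a\oplus a'$ given by identities.

\subsection*{Enriched Diagrams}
A $\Perm$-category $\C$ has permutative hom categories $\C(x,y)$, identity objects $1_x$, and a bilinear composition $(s,t)\mapsto st$ that is strictly associative and unital. With one object, this is a ring category.

\begin{definition}\label{def:diagram}
A \emph{$\C$-diagram} $M$ consists of
\begin{itemize}
\item a small permutative category $M_x$ for each object $x$, and
\item bilinear functors $\C(x,y)\times M_x\to M_y$
\end{itemize}
such that $1_x\alpha=\alpha$ and $(\gamma\beta)\alpha=\gamma(\beta\alpha)$ for all multimorphisms. A \emph{morphism} $\phi\colon M\to M'$ consists of strictly unital symmetric monoidal functors $\phi_x\colon M_x\to M'_x$ such that $\phi(\beta\alpha)=\beta\,\phi(\alpha)$. It is
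\begin{itemize}
\item \emph{strict} if each $\phi_x$ is strict monoidal,
\item a \emph{weak equivalence} if each nerve $N\phi_x$ is a weak equivalence, and
\item a \emph{stable equivalence} if each $K\phi_x$ is a stable equivalence.
\end{itemize}
This defines $\Dgm$. We write $\Dgms$ for the subcategory of strict morphisms.
\end{definition}

Since $\Perm$ is a closed multicategory, these diagrams are the enriched functors $\C\to\Perm$ of \cite{JYmackey}. Each $m\in M_x$ determines a morphism $\C(x,-)\to M$ by $\beta\mapsto\beta m$.

\subsection*{$K$-Theory and Spectral Modules}
We use the following properties of $K$, from \cite{EM06}; see also \cite[Chapter~III.10]{JYbook}.
\begin{description}
\item[(K1)] $K$ is a multifunctor. Level $0$ of $KA$ is the nerve $NA$, and at level $0$ a multilinear functor induces the nerve of its underlying functor.
\item[(K2)] $K$ is naturally equivalent to Segal's functor. Thus $KA$ is the connective spectrum associated to the $E_\infty$-monoid $NA$, and the map $\zeta\colon NA\to\Omega^\infty KA$ from level $0$ is the group completion.
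\end{description}
The passage from $E_\infty$-monoids to spectra is a left adjoint; see \cite{GGN15}. By (K2), $K$ preserves finite products and filtered colimits up to stable equivalence, and weak equivalences are stable equivalences.

By (K1), $K\C$ is a spectral category and $KM$ is a $K\C$-module. Modules over a spectral category form a stable model category with objectwise stable equivalences, and a stable equivalence of spectral categories induces a Quillen equivalence \cite[Theorem~A.1.1]{SS03}. We write $\cD(K\C)$ for the underlying $\infty$-category, and $\cD(K\C)_{\ge0}$ for the full subcategory of objectwise connective modules. The forgetful functor
\[
V\colon\cD(K\C)\to\Sp^{\Ob\C}
\]
is conservative and preserves limits and colimits. Evaluation at $x$ is corepresented by $K\C(x,-)$.

A relative functor is an \emph{equivalence of homotopy theories} if it induces an equivalence of $\infty$-categorical localizations. This holds if there is a relative functor in the other direction such that both composites are joined to identities by zigzags of natural weak equivalences \cite[2.9]{GJO17}.

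\section{Homotopy Colimits of Diagrams}\label{sec:hocolim}

Throughout Sections~\ref{sec:hocolim}--\ref{sec:comparison} we assume that $\C$ has no negatives.

\subsection*{Ideals}

\begin{definition}\label{def:ideal}
An \emph{ideal at $y$} is a subset $\fa\subset\coprod_z\Ob\C(y,z)$ that satisfies the following axioms.
\begin{description}
\item[Zero] It contains $0\in\C(y,z)$ for each $z$.
\item[Composition] If $t\in\fa$, then $st\in\fa$ for each composable $s$.
\item[Inputs] If it contains the target of a multimorphism, then it contains each input.
\end{description}
It is \emph{proper} if $1_y\notin\fa$. For $t\in\C(y,z)$ we define $\fa/t=\{s : st\in\fa\}$.

A multimorphism $\alpha$ in $M_y$ is \emph{killed by $\fa$} if $\beta\alpha$ is trivial for every multimorphism $\beta$ with target in $\fa$. An object is killed by $\fa$ if its identity is.
\end{definition}

The set $\fa/t$ is an ideal at $z$; for the inputs axiom, multiply a given multimorphism by $t$. It is proper if and only if $t\notin\fa$. Moreover $\fa/1_y=\fa$ and $(\fa/t)/s=\fa/st$.

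\begin{lemma}\label{lem:killed}\
\begin{enumerate}
\item Morphisms of diagrams preserve the property of being killed by $\fa$.
\item If $\alpha$ is killed by $\fa$, and each $\alpha_i$ is killed by an ideal containing $\fa$, then $\alpha\circ\ang{\alpha_i}$ is killed by $\fa$.
\item If $\alpha$ is killed by $\fa$ and $\beta$ has target $t$, then $\beta\alpha$ is killed by $\fa/t$.
\item The zero objects form an ideal $\fo$ at $y$. It is contained in every ideal, and it kills every multimorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\beta\,\phi(\alpha)=\phi(\beta\alpha)$. For (2), let $\beta\colon\ang{t_k}\to t$ with $t\in\fa$. Interchange gives
\[
\beta(\alpha\circ\ang{\alpha_i})=(\beta\alpha)\circ\ang{t_k\alpha_i},
\]
and every term on the right is trivial because each $t_k$ lies in $\fa$. For (3), if $\gamma$ has target in $\fa/t$, then $\gamma\beta$ has target in $\fa$, so $\gamma(\beta\alpha)=(\gamma\beta)\alpha$ is trivial. For (4), every multimorphism with target $0$ is trivial because $\C$ has no negatives. This gives the inputs axiom, and the zero property in Lemma~\ref{lem:product} gives the last assertion.
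\end{proof}

Part (4) is the only place where the hypothesis on $\C$ enters the proof of Theorem~\ref{thm:main}.

\subsection*{The Categories $(H_JX)_y$}
Let $J$ be a small category and $X\colon J\to\Dgm$ a functor. For $u\colon j\to j'$ we write $u$ also for the morphism $X(u)$.

An object of $(H_JX)_y$ is a finite list
\[
h=\ang{(\fa_i,j_i,m_i)}_{i\in I}, \qquad I=\{1,\dots,n\},\quad n\ge0,
\]
in which $\fa_i$ is a proper ideal at $y$, $j_i$ is an object of $J$, and $m_i\in X(j_i)_y$ is killed by $\fa_i$. A morphism
\begin{equation}\label{eq:g}
g\colon\ang{(\fa_i,j_i,m_i)}_{i\in I}\longrightarrow\ang{(\fb_l,j'_l,m'_l)}_{l\in L}
\end{equation}
consists of
\begin{itemize}
\item a function $f\colon I\to L$ such that $\fb_{f(i)}\subset\fa_i$ for each $i$,
\item morphisms $u_i\colon j_i\to j'_{f(i)}$ in $J$, and
\item multimorphisms $\alpha_l\colon\ang{u_im_i}_{i\in f^{-1}(l)}\to m'_l$ in $X(j'_l)_y$, with $\alpha_l$ killed by $\fb_l$.
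\end{itemize}
To compose with $g'=(f',u',\alpha')$, compose the functions, compose the morphisms of $J$, and take the multimorphisms $\alpha'_{p}\circ\ang{u'_l\alpha_l}_{f'(l)=p}$. These are killed by the required ideals, by Lemma~\ref{lem:killed}(1) and (2).

Concatenation makes $(H_JX)_y$ a permutative category. Its unit is the empty list, and its symmetry permutes entries. A multimorphism $\ang{h_n}\to h'$ has the same description as \eqref{eq:g}, with $I$ the disjoint union of the index sets of the $h_n$.

If $1_y=0$, then every diagram is zero at $y$ and there is no proper ideal at $y$. In that case an entry $(\fo,j,m)$ below is to be omitted.

\subsection*{The Action}
For $t\in\C(y,z)$ define
\[
th=\ang{(\fa_i/t,\;j_i,\;tm_i)}_{i\in I,\ t\notin\fa_i},
\]
with the entries in their original order. Each entry is allowed by Lemma~\ref{lem:killed}(3). The omitted entries have $tm_i=0$.

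Now let $\beta\colon\ang{t_k}\to t$ be a multimorphism in $\C(y,z)$, and let $g\colon\ang{h_n}\to h'$ be a multimorphism with data $(f,u,\alpha)$ as in \eqref{eq:g}. We define $\beta g\colon\ang{t_kh_n}\to th'$. Its source entries are indexed by the pairs $(k,i)$ with $t_k\notin\fa_i$, and its target entries by the $l$ with $t\notin\fb_l$.
\begin{itemize}
\item The function sends $(k,i)$ to $f(i)$. This is a target index: if $t\in\fb_{f(i)}$, then $t_k\in\fb_{f(i)}\subset\fa_i$.
\item We have $\fb_{f(i)}/t\subset\fa_i/t_k$. Indeed, if $st\in\fb_{f(i)}$, then the inputs axiom for $s\beta$ gives $st_k\in\fb_{f(i)}\subset\fa_i$.
\item The morphism of $J$ at $(k,i)$ is $u_i$.
\item The multimorphism at $l$ is $\beta\alpha_l$, with the inputs for which $t_k\in\fa_i$ deleted. Those inputs are $t_k(u_im_i)=u_i(t_km_i)=0$. By Lemma~\ref{lem:killed}(3), the result is killed by $\fb_l/t$.
\end{itemize}

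\begin{proposition}\label{prop:H}
These definitions make $H_JX$ a $\C$-diagram. Natural transformations of $X$, and functors $J'\to J$, induce strict morphisms.
\end{proposition}

\begin{proof}
We check the conditions of Lemma~\ref{lem:product}. Every ideal contains $0$, so $0h$ is the empty list, and $t$ takes the empty list to itself. This gives the zero property and compatibility with insertion of zeros. Identities and reindexing are preserved by construction.

For interchange, compare $(\beta\circ\ang{\beta_k})(g\circ\ang{g_n})$ with $(\beta g)\circ\ang{\beta_kg_n}$. They have the same function and the same morphisms of $J$. Let $\alpha^\circ_i$ be the component of the $g_n$ with target $m_i$. By interchange in $X$, the component of the first expression at $l$ is
\[
(\beta\alpha_l)\circ\ang{\beta_k(u_i\alpha^\circ_i)}_{(k,i)},
\]
where $i$ ranges over $f^{-1}(l)$. The component of the second is the same composite with the terms for which $t_k\in\fa_i$ left out. Those terms are trivial, because $\alpha^\circ_i$ is killed by $\fa_i$. So the two agree.

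The identity $1_y$ acts trivially because the ideals are proper. The entry $i$ occurs in $s(th)$ if and only if $t\notin\fa_i$ and $st\notin\fa_i$. By the composition axiom this is equivalent to $st\notin\fa_i$. Therefore $s(th)=(st)h$, and $\gamma(\beta g)=(\gamma\beta)g$ follows from the same identity in $X$.

A natural transformation of $X$, or a functor $J'\to J$, acts on each entry separately and leaves the ideals unchanged. It therefore preserves concatenation and the action.
\end{proof}

\subsection*{The Comma Diagram}
Let $\psi=(\psi_j\colon X(j)\to A)$ be a cocone in $\Dgm$. It defines strict symmetric monoidal functors
\[
e\colon(H_JX)_y\to A_y,\qquad e(h)=\bigoplus_i\psi(m_i),
\]
where $e(g)$ is the sum of the $\psi(\alpha_l)$, preceded by the permutation that groups the inputs. These functors need not commute with the action, so we replace them by a span.

Let $E(\psi)_y$ be the comma category $(e\downarrow A_y)$. Its objects are triples $(h,a,\theta)$ with $\theta\colon\ang{\psi m_i}\to a$ a multimorphism, and sums are taken in each coordinate. A multimorphism $\ang{(h_n,a_n,\theta_n)}\to(h',a',\theta')$ is a pair $(g,\alpha)$ of multimorphisms such that
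\begin{equation}\label{eq:comma}
\theta'\circ\ang{\psi\alpha_l}_l=\alpha\circ\ang{\theta_n}_n,
\end{equation}
where the $\alpha_l$ are the components of $g$. Define
\[
t(h,a,\theta)=(th,ta,t\theta)\qquad\text{and}\qquad\beta(g,\alpha)=(\beta g,\beta\alpha),
\]
deleting from $t\theta$ the zero inputs for which $t\in\fa_i$.

\begin{lemma}\label{lem:comma}
With this action $E(\psi)$ is a $\C$-diagram, and the projections
\[
H_JX\longleftarrow E(\psi)\longrightarrow A
\]
are strict morphisms. The first is a weak equivalence. The second is a weak equivalence if and only if $Ne$ is a weak equivalence at each $y$. A map of cocones with vertex component $\phi\colon A\to A'$ induces a morphism of these spans, which is strict if $\phi$ is.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:comma} by $\beta\colon\ang{t_k}\to t$ and apply interchange. The result is
\[
(t\theta')\circ\ang{\psi(\beta\alpha_l)}_l=(\beta\alpha)\circ\ang{t_k\theta_n}_{(k,n)}.
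\]
The terms on the left with $t\in\fb_l$ are trivial. Deleting them gives \eqref{eq:comma} for the pair $(\beta g,\beta\alpha)$. The axioms for a diagram now hold in each coordinate.

The functor $h\mapsto(h,e(h),1)$ is left adjoint to the first projection, and its composite with the second projection is $e$. This proves the two statements about weak equivalences. A map of cocones acts by Proposition~\ref{prop:H} on $h$ and $g$, and by $\phi$ on $a$, $\theta$, and $\alpha$.
\end{proof}

\begin{lemma}\label{lem:terminal}
If $J$ has a terminal object $\omega$, and $\psi$ is the canonical cocone to $X(\omega)$, then both projections from $E(\psi)$ are weak equivalences.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:killed}(4), a morphism from $h$ to the one-entry list $\ang{(\fo,\omega,a)}$ is exactly a morphism $e(h)\to a$. Thus $e$ has a right adjoint, and Lemma~\ref{lem:comma} applies.
\end{proof}

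\section{The Inverse Functor}\label{sec:inverse}

\subsection*{Strict Morphisms}

\begin{proposition}\label{prop:strict}
The inclusion $\Dgms\to\Dgm$ is an equivalence of homotopy theories, both for weak equivalences and for stable equivalences.
\end{proposition}

\begin{proof}
Take $J$ to be the terminal category. Then $H_J$ is a functor $\Dgm\to\Dgms$. By Lemmas~\ref{lem:comma} and~\ref{lem:terminal} there is a zigzag of weak equivalences
\[
H_JM\longleftarrow E(1_M)\longrightarrow M
\]
that is natural on each of the two categories. It also shows that $H_J$ preserves both classes of equivalences.
\end{proof}

\subsection*{Simplicial Diagrams}
A map of simplicial objects in $\Dgms$ is a \emph{weak equivalence} if it becomes one, at each object of $\C$, after applying $\diag N$. We regard diagrams as constant simplicial objects, and we write $H=H_{\Delta^\op}$.

\begin{proposition}\label{prop:simplicial}
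For simplicial objects $X$ in $\Dgms$ there is a natural zigzag of weak equivalences
\[
HX\longleftarrow E_\bullet X\longrightarrow X.
\]
In particular $H$ preserves weak equivalences. For constant $X=A$, there is also a natural zigzag of weak equivalences between $HA$ and $A$ in $\Dgms$.
\end{proposition}

\begin{proof}
Put $J=\Delta^\op$. For $q\in J$, let $Z_q=H_{J/q}X$, where $X$ is restricted along $J/q\to J$. Let $E_qX$ be the comma diagram of the canonical cocone to $X_q$. Both are simplicial objects in $\Dgms$ as $q$ varies. By Lemma~\ref{lem:terminal}, the maps $Z_q\leftarrow E_qX\to X_q$ are weak equivalences.

It remains to consider the forgetful map $Z_\bullet\to HX$. Fix an object $y$ of $\C$. A lift to $Z_q$ of a list $h$ is an element of $\prod_iJ(j_i,q)$. A morphism $h\to h'$ and a lift of $h'$ determine a unique lift of the morphism. Hence
\[
N_p(Z_q)_y=\coprod_{h_0\to\cdots\to h_p}\ \prod_{i}J(j_i,q),
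\]
where the product is over the entries of $h_p$. As a simplicial set in $q$, each summand is a finite product of standard simplices, so it is contractible. Thus the map to $N_p(HX)_y$ is a weak equivalence for each $p$, and so it is a weak equivalence on diagonals.

If $X=A$ is constant, the identity cocone gives $e\colon HA\to A$. Its composite with each $Z_q\to HA$ is a weak equivalence on nerves by Lemma~\ref{lem:terminal}. By the previous paragraph, so is $e$. Lemma~\ref{lem:comma} now supplies the last zigzag.
\end{proof}

\subsection*{Simplicial Algebras}
A $\C$-diagram is a family of categories with the following equational structure.
\begin{itemize}
\item The operations are $0$, $\oplus$, and the action of each object of each $\C(x,y)$.
\item The natural transformations are $\xi$, the action of each morphism of each $\C(x,y)$, and the two families of linearity constraints.
\item Each axiom equates two composites of these functors, or two composites of these transformations.
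\end{itemize}
These generators and relations present a $\Cat$-enriched algebraic theory $\Theta$ with set of sorts $\Ob\C$; see \cite{Pow99} for enriched theories. Its category of algebras is $\Dgms$. For a set $S$ over $\Ob\C$, let $FS$ be the free algebra on $S$. If $S$ is finite, then $(FS)_y$ is the category $\Theta(S,y)$ of operations. In general $FS$ is the filtered colimit of the free algebras on the finite subsets.

Taking nerves of the categories of operations gives a simplicial theory $N\Theta$. Let $\Alg$ be its category of algebras in simplicial sets. This is a combinatorial simplicial model category, with weak equivalences and fibrations created in the underlying simplicial sets \cite[Theorem~7.1]{Rez02}.

The nerve $N$ and its left adjoint $c$ both preserve finite products, and $cN=1$. They therefore induce functors
\[
N\colon\Dgms\to\Alg\qquad\text{and}\qquad c\colon\Alg\to\Dgms,
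\]
with a natural map of algebras $Y\to NcY$. Write $F^\Delta$ for the free $N\Theta$-algebra functor. For a set $S$ we have $F^\Delta S=NFS$.

\begin{lemma}\label{lem:good}
If $P$ is a disjoint union of standard simplices, each assigned a sort, then $F^\Delta P\to NcF^\Delta P$ is a weak equivalence.
\end{lemma}

\begin{proof}
The map $P\to S=\pi_0P$ is a simplicial homotopy equivalence. In degree $q$, $F^\Delta$ is the free algebra functor for the theory $N_q\Theta$. Applying it degreewise takes simplicial homotopies to simplicial homotopies. The functor $Nc$ also preserves simplicial homotopies, since it preserves products and fixes $\Delta^1$. So it suffices to treat $S$. In that case the map is an isomorphism, because $F^\Delta S=NFS$ is a nerve.
\end{proof}

The functor that sends an algebra $Y$ to the family of sets $(Y_{x,n})$, for $x\in\Ob\C$ and $n\ge0$, has a left adjoint. Let $G$ be the resulting comonad, so that
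\[
GY=F^\Delta\Big(\coprod_{x,n}Y_{x,n}\times\Delta^n\Big).
\]
Let $G_\bullet Y\to Y$ be the comonad resolution, with $G_pY=G^{p+1}Y$. At each $(x,n)$ it has an extra degeneracy. Hence $\diag G_\bullet Y\to Y$ is a weak equivalence.

\begin{definition}
The \emph{inverse functor} $\Psi\colon\Alg\to\Dgms$ is given by
\[
\Psi Y=H(cG_\bullet Y).
\]
\end{definition}

\begin{proposition}\label{prop:rectify}
The functors $N$ and $\Psi$ are inverse equivalences of homotopy theories between $\Dgms$ and $\Alg$, with respect to weak equivalences.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:simplicial} and Lemma~\ref{lem:good} give natural weak equivalences of algebras
\[
N\Psi Y\longleftarrow\diag NE_\bullet(cG_\bullet Y)\longrightarrow\diag NcG_\bullet Y\longleftarrow\diag G_\bullet Y\longrightarrow Y.
\]
In particular $\Psi$ preserves weak equivalences.

For a diagram $A$, the augmentation gives a map $cG_\bullet NA\to cNA=A$. The composite
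\[
G_\bullet NA\longrightarrow NcG_\bullet NA\longrightarrow NA
\]
is the augmentation of the resolution, and its first arrow is a levelwise weak equivalence. So $cG_\bullet NA\to A$ is a weak equivalence of simplicial objects. Applying $H$ gives a natural weak equivalence $\Psi NA\to HA$. The last part of Proposition~\ref{prop:simplicial} joins $HA$ to $A$.
\end{proof}

\section{Comparison with Spectral Modules}\label{sec:comparison}

\subsection*{Free Diagrams}
Let $S$ be a set with a sort $x_s\in\Ob\C$ for each $s\in S$. The generator $s\in(FS)_{x_s}$ determines a morphism $\psi_s\colon\C(x_s,-)\to FS$.

\begin{lemma}\label{lem:free}
The maps $K\psi_s$ induce a stable equivalence
\[
\bigvee_{s\in S}K\C(x_s,-)\longrightarrow KFS.
\]
\end{lemma}

\begin{proof}
By passage to filtered colimits we may assume that $S$ is finite. Let $P=\prod_s\C(x_s,-)$. Let $\pi\colon FS\to P$ be the strict morphism that sends $s$ to the tuple with $1_{x_s}$ in position $s$ and $0$ elsewhere. Then $\pi\psi_s$ is the inclusion of the factor $s$. Since $K$ preserves finite products, it suffices to show that $\pi$ is a weak equivalence.

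Regard $S$ as a discrete category and put $X(s)=\C(x_s,-)$. The $\psi_s$ form a cocone, which gives $e\colon H_SX\to FS$ and the comma diagram $E(\psi)$. Because $FS$ is free, there is a strict morphism $FS\to E(\psi)$ with
\[
s\longmapsto\big(\ang{(\fo,s,1_{x_s})},\ s,\ 1_s\big).
\]
Its composite with the projection to $FS$ fixes the generators, so it is the identity. It follows that $Ne$ has a right homotopy inverse at each object of $\C$.

On the other hand, $\pi e$ sends a list $\ang{(\fa_i,j_i,r_i)}$ to the tuple whose entry at $s$ is $\bigoplus_{j_i=s}r_i$. Choose an ordering of $S$. By Lemma~\ref{lem:killed}(4), the functor
\[
(r_s)_{s\in S}\longmapsto\ang{(\fo,s,r_s)}_{s\in S}
\]
is right adjoint to $\pi e$. Thus $Ne$ also has a left homotopy inverse. So $Ne$ is a weak equivalence, and therefore $N\pi$ is one.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
Let $\cA$ be the localization of $\Dgms$ at the weak equivalences, and let $\cS$ be the $\infty$-category of spaces. The functor $K$ induces
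\[
k\colon\cA\to\cD(K\C),
\]
with values in connective modules. We show that $k$ has a right adjoint which is fully faithful on connective modules.

\subsubsection*{The Forgetful Functor}
By Proposition~\ref{prop:rectify}, $\cA$ is the $\infty$-category underlying $\Alg$. So it is presentable, and the functor $U\colon\cA\to\cS^{\Ob\C}$ given by nerves is a conservative right adjoint. Its left adjoint $\mathbb{F}$ takes a set $S$ to $FS$.

The functor $U$ also preserves geometric realizations. To see this, note that every simplicial object of $\cA$ comes from a simplicial object of $\Alg$ \cite[1.3.4.25]{HA}. The diagonal is left adjoint to the cotensor functor $Y\mapsto Y^{\Delta^\bullet}$, so it is the realization in $\Alg$. It preserves levelwise weak equivalences, so it computes the homotopy colimit. The same is true in simplicial sets.

\subsubsection*{Preservation of Colimits}
By (K2), $Vk$ factors as a functor from $\cA$ to families of $E_\infty$-monoids, followed by a left adjoint. The first functor lifts $U$. The forgetful functor from $E_\infty$-monoids to spaces is conservative and preserves realizations, so this lift preserves realizations. Since $V$ is conservative and preserves colimits, $k$ preserves realizations.

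Let $\mathbb{F}'$ be the left adjoint of $\Omega^\infty V$. The transformation $\zeta\colon U\to\Omega^\infty Vk$ determines a transformation
\[
\vartheta\colon\mathbb{F}'\longrightarrow k\mathbb{F}.
\]
At a set $S$, this is the map from $\bigvee_sK\C(x_s,-)$ that is classified by the generators. By (K1) it is the map in Lemma~\ref{lem:free}, so it is an equivalence. Both functors preserve realizations, and every space is a realization of sets. Therefore $\vartheta$ is an equivalence.

In particular $k$ preserves coproducts of free objects. Since $U$ is conservative and preserves realizations, each $A\in\cA$ is the realization of its resolution $(\mathbb{F}U)^{\bullet+1}A$. Any coproduct in $\cA$ is thus a realization of coproducts of free objects, and so $k$ preserves all coproducts. A functor that preserves coproducts and realizations preserves all colimits. By the adjoint functor theorem \cite[5.5.2.9]{HTT}, $k$ has a right adjoint $\rho$.

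\subsubsection*{The Counit}
Let $B$ be a connective module. The mate of $\vartheta$ at $B$ is the composite
\begin{equation}\label{eq:mate}
U\rho B\xrightarrow{\ \zeta\ }\Omega^\infty Vk\rho B\longrightarrow\Omega^\infty VB,
\end{equation}
whose second arrow is induced by the counit. This composite is an equivalence because $\vartheta$ is. Both arrows are additive on $\pi_0$. Hence $\pi_0$ of each permutative category in $\rho B$ is isomorphic to a group. By (K2), the first arrow in \eqref{eq:mate} is then an equivalence, and so the second is as well. Since $k\rho B$ and $B$ are connective, the counit $k\rho B\to B$ is an equivalence.

Thus $k\colon\cA\to\cD(K\C)_{\ge0}$ has a fully faithful right adjoint. It is therefore the localization of $\cA$ at the morphisms that it inverts. By Proposition~\ref{prop:rectify}, every morphism of $\cA$ is equivalent to a strict morphism of diagrams, and $k$ inverts such a morphism exactly when it is a stable equivalence. So $\cD(K\C)_{\ge0}$ is the localization of $\Dgms$ at the stable equivalences. Proposition~\ref{prop:strict} gives the same conclusion for $\Dgm$, and Theorem~\ref{thm:main} is proved.
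\qed

\medskip
The proof also shows that each connective module $B$ is realized by a diagram $M=\rho B$ that needs no group completion: $NM_x\simeq\Omega^\infty B_x$ for every $x$.

\section{Obstructions from Negatives}\label{sec:obstruction}

In this section $\C$ is arbitrary.

\subsection*{Cancelling Pairs}

\begin{definition}\label{def:pair}
A \emph{cancelling pair} $(a,\bar a,\varepsilon)$ in a permutative category $A$ is a morphism $\varepsilon\colon a\oplus\bar a\to0$ that satisfies the \emph{exchange identities}
\begin{align*}
\varepsilon\oplus1_a=1_a\oplus\varepsilon'&\colon a\oplus\bar a\oplus a\to a,\\
\varepsilon'\oplus1_{\bar a}=1_{\bar a}\oplus\varepsilon&\colon\bar a\oplus a\oplus\bar a\to\bar a,
\end{align*}
where $\varepsilon'=\varepsilon\xi\colon\bar a\oplus a\to0$.

A morphism $(a,\bar a,\varepsilon_a)\to(b,\bar b,\varepsilon_b)$ of cancelling pairs consists of $f\colon a\to b$ and $\bar f\colon\bar a\to\bar b$ such that $\varepsilon_b(f\oplus\bar f)=\varepsilon_a$. These form a permutative category $\Neg(A)$, with sum
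\[
\big(a\oplus b,\ \bar a\oplus\bar b,\ (\varepsilon_a\oplus\varepsilon_b)(1\oplus\xi\oplus1)\big).
\]
\end{definition}

\begin{lemma}\label{lem:ore}
Let $B$ be a permutative category. Suppose given an endofunctor $b\mapsto\bar b$ and cancelling pairs $(b,\bar b,\varepsilon_b)$ such that $\varepsilon_{b'}(f\oplus\bar f)=\varepsilon_b$ for every $f\colon b\to b'$. Then $\pi_nKB=0$ for $n\ge2$.
\end{lemma}

\begin{proof}
We show that $B$ admits a calculus of right fractions with respect to all of its morphisms. Given $f\colon a\to b$ and $g\colon d\to b$, define
\begin{align*}
v&=1_a\oplus\varepsilon'_b(1\oplus g)\colon a\oplus\bar b\oplus d\to a,\\
w&=\varepsilon_b(f\oplus1)\oplus1_d\colon a\oplus\bar b\oplus d\to d.
\end{align*}
The first exchange identity gives
\[
fv=(1\oplus\varepsilon'_b)(f\oplus1\oplus g)=(\varepsilon_b\oplus1)(f\oplus1\oplus g)=gw.
\]
This is the Ore condition.

Next let $f\colon a\to b$ and $h\colon b\to d$, and put $v=1_a\oplus\varepsilon'_b\colon a\oplus\bar b\oplus b\to a$. The same identity and the naturality of $\varepsilon$ give
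\[
fv=\varepsilon_b(f\oplus1)\oplus1_b=\varepsilon_d(hf\oplus\bar h)\oplus1_b.
\]
So $hf=hg$ implies $fv=gv$. This is the cancellation condition.

Let $\lambda\colon B\to\Pi$ be the localization at all morphisms. By \cite[I.2]{GZ67}, every morphism of $\Pi$ has the form $\lambda(f)\lambda(g)^{-1}$, and $\lambda(f)=\lambda(g)$ implies $fv=gv$ for some $v$. These two facts say that each comma category $(\lambda\downarrow b)$ is cofiltered, hence contractible. By Quillen's Theorem~A \cite{Qui73}, $NB$ is weakly equivalent to the nerve of the groupoid $\Pi$. Finally, $\pi_0NB$ is a group, so $NB\simeq\Omega^\infty KB$ by (K2).
\end{proof}

\begin{lemma}\label{lem:pair}
For every permutative category $A$, we have $\pi_nK\Neg(A)=0$ for $n\ge2$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:ore}. For $b=(a,\bar a,\varepsilon)$ put $\bar b=(\bar a,a,\varepsilon')$, and on morphisms interchange the two components. Define $\varepsilon_b=(\varepsilon,\varepsilon')\colon b\oplus\bar b\to0$.

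To see that this is a morphism of pairs, we compare two morphisms
\[
a\oplus\bar a\oplus\bar a\oplus a\longrightarrow0.
\]
The structure morphism of $b\oplus\bar b$ cancels summand $1$ with $3$, and $2$ with $4$. The morphism $\varepsilon\oplus\varepsilon'$ cancels $1$ with $2$, and $3$ with $4$. They agree by the second exchange identity, applied to the first three summands.

The exchange identities for $\varepsilon_b$ hold in each of the two components. Its naturality is the defining condition on morphisms of pairs.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:obstruction}}
For (1), let $(r,\bar r,\varepsilon)$ be a cancelling pair in $\C(x,y)$, and regard $\varepsilon$ as a multimorphism $\ang{r,\bar r}\to0$. For $m\in M_x$, multiplying the exchange identities by $m$ shows that $(rm,\bar rm,\varepsilon m)$ is a cancelling pair in $M_y$. For a multimorphism $\alpha\colon\ang{m_i}\to m$, interchange gives
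\[
(\varepsilon m)\circ\ang{r\alpha,\bar r\alpha}=\varepsilon\alpha=(0\alpha)\circ\ang{\varepsilon m_i},
\]
and $0\alpha$ is trivial. Thus $(r\alpha,\bar r\alpha)$ is a multimorphism in $\Neg(M_y)$. We obtain a factorization of the action of $r$ as strictly unital symmetric monoidal functors
\[
M_x\longrightarrow\Neg(M_y)\longrightarrow M_y.
\]
The action of $[r]$ on $\pi_nKM_x$ therefore factors through $\pi_nK\Neg(M_y)$, which is zero for $n\ge2$.

For (2), let $Z$ be the permutative category with one object and endomorphism monoid $\mathbb{N}$. The endomorphism $z$ defines a strict symmetric monoidal functor $Z\to\C(x,y)$. Restrict the action to a bilinear functor $Z\times M_x\to M_y$. It is zero on objects, and its constraints are identities. For $f\colon m\to m'$, functoriality gives
\[
(zm')\circ(0f)=(0f)\circ(zm),\qquad\text{with } 0f=1_0.
\]
So $zm$ depends only on the component of $m$. The restricted action therefore factors, as a bilinear functor, through $Z\times\pi_0M_x$, where $\pi_0M_x$ is a discrete permutative category. By (K1), the action of $[z]$ on $\pi_nKM_x$ factors through $\pi_nK(\pi_0M_x)$. This is zero for $n\ge1$, because the group completion of a discrete commutative monoid is discrete.

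For the last assertion, the class $\Sigma^2[1_x]$ lies in $\pi_2$ of $\Sigma^2K\C(x,x)$. The classes $[r]$ and $[z]$ send it to $\Sigma^2[r]$ and $\pm\Sigma^2[z]$. If either is nonzero, this contradicts (1) or (2) for any diagram realizing the module.
\qed

\subsection*{Proof of Corollary~\ref{cor:iff}}
Theorem~\ref{thm:main} shows that (1) implies (2), and (2) clearly implies (3). Assume (3). By Theorem~\ref{thm:obstruction} and the first injectivity hypothesis, $\Aut(0)$ is trivial in each hom category. Every $\oplus$-invertible object then has trivial automorphism group, so parallel morphisms between such objects are equal.

Consequently any morphism $\varepsilon\colon r\oplus r'\to0$ is a cancelling pair. Theorem~\ref{thm:obstruction} gives $[r]=0$. By the second injectivity hypothesis $r\cong0$, so $r=0$. In the same way $r'=0$, and then $\varepsilon=1_0$.
\qed

\section{Applications: Equivariant Spectra and Modules over Rigs}\label{sec:applications}

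\subsection*{Categorical Mackey Functors}
Let $G$ be a finite group. The Burnside category $G\mathcal{E}$ of \cite{GM24,BO15} is a $\Perm$-category whose objects are finite $G$-sets. Its hom categories are groupoids of spans, with disjoint union as sum and pullback as composition. We use a skeletal model, so that the empty span is the only object isomorphic to $0$. A \emph{categorical Mackey functor} is a $G\mathcal{E}^\op$-diagram.

\begin{corollary}\label{cor:G}
The functor $K$ induces an equivalence from the localization of categorical Mackey functors at the stable equivalences to the $\infty$-category of connective genuine $G$-spectra.
\end{corollary}

\begin{proof}
The empty span has no nontrivial automorphism, and a disjoint union is empty only if both parts are. So Theorem~\ref{thm:main} applies to $\C=G\mathcal{E}^\op$. It remains to identify $\cD(K\C)$. We include the argument because \cite{GM24} uses a different multiplicative $K$-theory machine.

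The simplicial category $N\C$ presents the $\infty$-category of spans of finite $G$-sets. Genuine $G$-spectra are equivalent to the $\infty$-category $\Fun^\times(N\C,\Sp)$ of product-preserving functors, with evaluation at an orbit given by fixed points; see \cite{GM24} and \cite[Appendix~A]{CMNN}.

By (K1) there is a spectral functor $\Sigma^\infty_+N\C\to K\C$. Restriction along it preserves colimits. It takes values in $\Fun^\times(N\C,\Sp)$, because disjoint unions of $G$-sets are biproducts in $\pi_0K\C$. In that $\infty$-category, evaluation at $x$ is corepresented by the objectwise group completion of $N\C(x,-)$. By (K2), the class $[1_x]$ identifies this object with the restriction of $K\C(x,-)$. Restriction therefore matches compact generators of the two stable $\infty$-categories and is fully faithful on them, so it is an equivalence. It commutes with evaluation, so it matches the connective objects.
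\end{proof}

\subsection*{Discrete Rigs}
A rig $R$ is a ring category with only identity morphisms. Its $K$-theory is the Eilenberg--Mac~Lane spectrum of its ring completion $\bar R$. Thus $\cD(KR)$ is the derived $\infty$-category of $\bar R$.

\begin{corollary}\label{cor:rigs}
Let $R$ be a rig.
\begin{enumerate}
\item If $r+r'=0$ implies $r=r'=0$, then $R$-diagrams model the homotopy theory of all connective complexes of $\bar R$-modules.
\item If $R$ is a ring, then a complex is equivalent to the $K$-theory of an $R$-diagram if and only if its homology lies in degrees $0$ and $1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is a case of Theorem~\ref{thm:main}. In (2), the elements $1$ and $-1$ form a cancelling pair, so necessity follows from Theorem~\ref{thm:obstruction}.

Conversely, let $d\colon A_1\to A_0$ be a map of $R$-modules. Let $[d]$ be the groupoid with object set $A_0$ and a morphism $a\to a+db$ for each $b\in A_1$. It is an $R$-diagram with identity constraints, and its nerve is the simplicial abelian group associated to the complex $d$. The discrete diagrams $A_1$ and $A_0$ fit into a commutative square
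\[
\begin{array}{ccc}
A_1&\xrightarrow{\ d\ }&A_0\\
\big\downarrow&&\big\downarrow\\
{[1_{A_1}]}&\longrightarrow&{[d]}.
\end{array}
\]
On nerves this is a pushout of simplicial abelian groups along a monomorphism. By (K2), it becomes a homotopy pushout after applying $K$. Since $[1_{A_1}]$ is contractible, $K[d]$ is the cofiber of $KA_1\to KA_0$. Every complex with homology in degrees $0$ and $1$ is equivalent to such a cofiber.
\end{proof}

\subsection*{Removing Negatives}
Finally, the obstruction can always be removed by changing the base within its weak homotopy type.

\begin{proposition}\label{prop:replace}
For every small $\Perm$-category $\C$ there are enriched functors
\[
\C^+\longleftarrow\C'\longrightarrow\C
\]
that are identities on objects and weak equivalences on the nerves of hom categories, where $\C^+$ has no negatives. Consequently $\cD(K\C)_{\ge0}$ is the localization of the category of $\C^+$-diagrams at the stable equivalences.
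\end{proposition}

\begin{proof}
Let $\C^+(x,y)$ be the free permutative category on the underlying multicategory of $\C(x,y)$. Its objects are finite lists $\ang{r_i}$ of objects of $\C(x,y)$, with $0$ allowed as an entry. A morphism $\ang{r_i}\to\ang{r'_l}$ is a function $f$ on indices together with multimorphisms $\ang{r_i}_{f(i)=l}\to r'_l$. Only the empty list maps to the empty list, and it does so only by the identity.

Define composition by $\ang{s_k}\ang{r_i}=\ang{s_kr_i}$ in lexicographic order. On multimorphisms, take products of the functions and of the components. Lemma~\ref{lem:product} and the associativity of the lexicographic order show that $\C^+$ is a $\Perm$-category; compare \cite{JYperm}. By the previous paragraph it has no negatives.

The summation functor $e\colon\C^+(x,y)\to\C(x,y)$ is left adjoint to $r\mapsto\ang{r}$. Let $\C'(x,y)$ be the comma category $(e\downarrow\C(x,y))$, with composition
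\[
(h',r',\theta')(h,r,\theta)=(h'h,\ r'r,\ \theta'\theta).
\]
Composition of multimorphisms is defined in the first two coordinates. It preserves condition \eqref{eq:comma} by interchange, and the axioms hold in each coordinate. The two projections are enriched functors, and they are weak equivalences on hom categories by the adjunction argument of Lemma~\ref{lem:comma}.

After applying $K$, these projections are stable equivalences of spectral categories. They induce equivalences on module categories that commute with evaluation. Theorem~\ref{thm:main}, applied to $\C^+$, gives the last statement.
\end{proof}

\end{document}
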